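\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\Lcal}{\mathcal L}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Tsk}{T^{\mathrm{sk}}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Th}{Th}
\let\substruct\preccurlyeq

\title{Growing spines in arithmetic and set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

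\begin{document}

\begin{abstract}
We prove that every complete sequential theory in a countable language is Borel complete, by growing a prescribed chain of infinite elements above the standard numbers. As an application, every completion of $\ZF$ and every complete theory of discretely ordered commutative rings is Borel complete. A simpler form of the method gives the same conclusion for every complete theory of non-trivial ordered abelian groups.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{A note on former results}

Several steps below adapt known arguments, and we identify them at the outset.

Our treatment of groups draws on Boissonneau, De Mase, Jahnke and Touchard \cite{BDJT}. Their work is closely related to that of Delon and Lucas \cite{DL}, and shows that a non-trivial ordered abelian group can always be enlarged elementarily by adding elements only at infinity. We use their theorem in Section~\ref{sec:spines}. In Section~\ref{sec:growing} we also add elements at infinity, in a setting where the theorem itself does not apply.

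Lemma~\ref{lem:flexible} is the theorem of Mostowski \cite{Mos} and Kripke \cite{Kri} on flexible formulas, relativized to an oracle. Proposition~\ref{prop:scott} is Scott's construction \cite{Sco}, carried out with a new constant over a fixed complete theory. The chain of homogeneous sets in Section~\ref{sec:growing} is the device behind Gaifman's minimal types \cite{Gai}; see also \cite{Kir}. Coskey and Kossak \cite{CK} used such types to code linear orders by gaps. Rast and Sahota \cite{RS} introduced the trick of removing parameters by means of linear orders that are determined by their tails, and Lemma~\ref{lem:orders} is a mirror image of it.

As far as we know, Theorems~\ref{thm:oag} and~\ref{thm:main} are new, as is Proposition~\ref{prop:skolem}, on which the second one rests.

\section{Introduction}

This paper concerns the classification of countable models up to isomorphism, in the framework of Friedman and Stanley \cite{FS}. All languages are countable. The models of a theory with universe $\omega$ form a standard Borel space. A \emph{Borel reduction} between two such spaces is a Borel map that preserves and reflects isomorphism. A theory is \emph{Borel complete} if the class of structures in any countable language admits a Borel reduction to its models.

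For complete theories of ordered structures, the picture is known in the o-minimal case \cite{RS} and for coloured linear orders \cite{Ras}. Shelah \cite{She} proved that a theory with Skolem functions and an infinite definable linear order has $2^{\aleph_0}$ countable models. Tanovi\'c \cite{Tan} obtained the same conclusion from an infinite discrete order alone, and asked whether theories interpreting such an order are Borel complete \cite[Question 1]{Tan}.

The most prominent theories of this kind are those of arithmetic and set theory. Coskey and Kossak \cite{CK} showed that every completion of $\PA$ is Borel complete. Clemens, Coskey and Dworetzky \cite{CCD} did the same for completions of $\ZFC$ with global choice. Both proofs depend on definable Skolem functions and on full induction. They therefore leave open the case of an arbitrary completion of $\ZFC$ or $\ZF$, and that of weak arithmetics.

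All these theories are \emph{sequential}: they interpret some arithmetic and code finite sequences of arbitrary elements. Our main result is that nothing more is needed. It holds under a weak form of sequentiality that allows parameters (Definition~\ref{def:seq}).

\begin{theorem}[Cf.~Theorem~\ref{thm:main}]
Every complete weakly sequential theory is Borel complete.
\end{theorem}

The method is easiest to see for ordered abelian groups. By \cite{BDJT}, such a group $G\neq\{0\}$ satisfies $G\substruct H\oplus G$ for some $H\neq\{0\}$. Inside $H$ one can grow any chain of archimedean classes, and then recognize this chain in the resulting group (Theorem~\ref{thm:oag}).

In a sequential theory, the standard numbers take the place of $G$. We grow a chain of convex classes immediately above them, and arrange that every other number lies above the whole chain. There are two obstacles. First, Skolem functions have to be added, and they may grow faster than everything definable, so that the classes can no longer be recognized. Second, without induction, the sets that Ramsey's theorem provides need not be definable. We overcome the first obstacle by sequence coding, and the second by one new constant, which is eliminated at the end.

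As an application, we obtain the following.

\begin{theorem}[Cf.~Corollary~\ref{cor:examples}]
The following theories are Borel complete:
\begin{enumerate}
\item every completion of $\ZF$,
\item every completion of $\PA^-$, and every complete theory of discretely ordered commutative rings,
\item every completion of $\mathsf{RCA}_0$,
\item the theory of every infinite finitely generated integral domain.
\end{enumerate}
\end{theorem}

This removes the hypothesis of global choice, and indeed all choice, from the theorem of \cite{CCD}. It removes all induction from that of \cite{CK}. The main theorem also answers Tanovi\'c's question positively for sequential theories.

We proceed as follows. \hyperref[sec:spines]{Section 2} treats ordered abelian groups and prepares the linear orders to be coded. In \hyperref[sec:traces]{Section 3}, we control the sets of standard numbers defined by formulas, first after naming a constant (Proposition~\ref{prop:scott}) and then after adding Skolem functions (Proposition~\ref{prop:skolem}). In \hyperref[sec:growing]{Section 4}, we grow the models, show that isomorphisms respect the lower end of their spines (Proposition~\ref{prop:germ}), and deduce the main theorem. \hyperref[sec:application]{Section 5} contains the applications.

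\section{Spines}\label{sec:spines}

All our reductions start from linear orders.

\begin{fact}[{\cite[Theorem 3]{FS}}]\label{fact:FS}
The theory of linear orders is Borel complete.
\end{fact}

For ordered abelian groups, $H\oplus G$ denotes the lexicographic sum in which $G$ is convex. By the \emph{spine} of a group we mean here its chain of archimedean classes, rather than the definable spines considered in \cite{BDJT}.

\begin{fact}[{\cite[Theorem 4.3]{BDJT}}]\label{fact:augment}
For every ordered abelian group $G\neq\{0\}$ there is an ordered abelian group $H\neq\{0\}$ with $G\substruct H\oplus G$.
\end{fact}

\begin{fact}[\cite{FV}]\label{fact:FV}
Replacing a summand of a finite lexicographic sum by an elementarily equivalent group does not change the theory of the sum, even when the elements of the other summands are named.
\end{fact}

The next lemma uses the splitting argument from the proof of Fact~\ref{fact:augment}.

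\begin{lemma}\label{lem:block}
For every ordered abelian group $H\neq\{0\}$ there are countable, possibly trivial, ordered abelian groups $A,B$ with $H\equiv A\oplus\Qbb\oplus B$.
\end{lemma}

\begin{proof}
Fix $h>0$ in $H$, and let $C$ be the convex subgroup generated by $h$. For each $n\geqslant1$ and $x\in C$, there is $y\in C$ with $|x-ny|\leqslant nh$. Take an elementary extension $(H_1,C_1)$ of $(H,C)$ in which some element of $C_1$ exceeds all multiples of $h$. Let $B_1$ be the convex subgroup of $H_1$ generated by $h$. Then $C_1/B_1$ is non-trivial and divisible.

Let $(H_2,C_2,B_2)$ be an $\aleph_1$-saturated elementary extension of $(H_1,C_1,B_1)$. Convex subgroups are pure, and $\aleph_1$-saturated abelian groups are pure-injective. Hence $B_2$ is a direct summand of $C_2$, and $C_2$ is one of $H_2$. Thus
\[H_2\cong (H_2/C_2)\oplus(C_2/B_2)\oplus B_2\]
lexicographically. The middle summand is non-trivial and divisible, so it is elementarily equivalent to $\Qbb$. We conclude by L\"owenheim--Skolem and Fact~\ref{fact:FV}.
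\end{proof}

\begin{theorem}\label{thm:oag}
Let $G\neq\{0\}$ be a countable ordered abelian group. There is a Borel reduction $K\mapsto G_K$ from linear orders to models of $\Th(G)$ such that $G$ is a convex elementary subgroup of each $G_K$. In particular, every complete theory of non-trivial ordered abelian groups is Borel complete.
\end{theorem}

\begin{proof}
Take $H$ from Fact~\ref{fact:augment} and $A,B$ from Lemma~\ref{lem:block}. Say that an irrational $r>0$ \emph{marks} an archimedean class if the class contains $a,b>0$ such that
\[ma<nb\iff m/n<r\qquad\text{for all integers }m,n\geqslant1.\]
In a countable group, only countably many $r$ mark a class. So we can fix an $r$ that marks no class of $A$, $B$ or $G$.

Let $D_K$ be the direct sum of copies of $\Qbb+\Qbb r$ indexed by $K$, ordered by the sign of the non-zero coordinate of largest index. Put $G_K=A\oplus D_K\oplus B\oplus G$. As $D_K\equiv\Qbb$, Fact~\ref{fact:FV} gives $G\substruct G_K$.

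The spine of $G_K$ is the concatenation of the spines of its summands, and whether a class is marked by $r$ depends only on leading coordinates. The classes marked by $r$ are therefore exactly those of $D_K$, and they are ordered like $K$. Hence $G_K\cong G_{K'}$ if and only if $K\cong K'$. The construction is Borel, and Fact~\ref{fact:FS} applies.
\end{proof}

In Section~\ref{sec:growing}, we will only be able to recognize an initial segment of the chain that we grow. We therefore need orders for which this suffices. Write $\eta$ for the order type of $\Qbb$, and $\omega^*$ for the reverse of $\omega$. For a countable linear order $K$, set
\[I(K)=\sum_{n\in\omega^*}\Big(\eta+3+\eta+\sum_{k\in K}(\eta+2+\eta)\Big).\]

\begin{lemma}\label{lem:orders}
The order $I(K)$ has no least element. If a non-empty initial segment of $I(K)$ is isomorphic to an initial segment of $I(K')$, then $K\cong K'$.
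\end{lemma}

\begin{proof}
The first assertion is clear. Call a maximal finite convex set a \emph{block}. The blocks of a non-empty initial segment of $I(K)$ are blocks of $I(K)$, except that a last block may have been truncated. Infinitely many of them have size $3$. Between any two successive blocks of size $3$, the blocks of size $2$ are ordered like $K$. This description is preserved by isomorphisms.
\end{proof}

\section{Traces}\label{sec:traces}

Recall that $\PA^-$ is the theory of the non-negative parts of discretely ordered commutative rings. We identify $\omega$ with the initial segment formed by the numerals in any model of $\PA^-$, and call its elements \emph{standard}.

\begin{definition}\label{def:seq}
A complete theory $T$ is \emph{weakly sequential} if it has a model $M$ with a finite tuple $\bar a$ over which one can define:
\begin{enumerate}
\item[(S1)] a set $N\subseteq M$, together with $0,1,+,\cdot,<$ making it a model of $\PA^-$;
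\item[(S2)] a relation $\beta(\bar s,m,x)$ with the following property. For all $n\in\omega$ and $b_0,\dots,b_{n-1}\in M$, there is a tuple $\bar s$ such that, for each $m<n$, the only solution of $\beta(\bar s,m,x)$ is $b_m$.
\end{enumerate}
\end{definition}

Both conditions depend only on $\Th(M,\bar a)$. No induction is assumed, and (S2) concerns only sequences of standard length.

\begin{remark}\label{rem:imaginary}
It is harmless to let $N$ be interpretable over $\bar a$ rather than definable. Indeed, adjoin to the universe a disjoint copy of a $\emptyset$-definable quotient containing $N$, along with the quotient map. The old and the new theory are Borel reducible to each other. Condition (S2) persists: use one code for each coordinate of a representative, and two more codes whose entries agree exactly at the old elements.

With this convention, every completion of a sequential theory in the usual sense \cite{Pud,HP} is weakly sequential. Such a theory interprets Robinson's arithmetic, and hence $\PA^-$ on a definable initial segment \cite[Chapter V]{HP}. Condition (S2) follows by iterating the axiom that extends a sequence by one entry.
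\end{remark}

From now on, $T$ is a complete weakly sequential $\Lcal$-theory. We may assume that $\Lcal$ is recursive, and we identify formulas with their G\"odel numbers. The order symbol and all bounded quantifiers refer to $N$.

\begin{definition}
The \emph{trace} of a formula $\varphi(x_1,\dots,x_r)$ in a structure is the set of tuples in $\omega^r$ that satisfy it. A formula $\varphi$ \emph{represents} $X\subseteq\omega^r$ in a theory $U$ if $U\vdash\varphi(\bar n)$ for $\bar n\in X$ and $U\vdash\neg\varphi(\bar n)$ for $\bar n\notin X$.

For $X\subseteq\omega$, we write
\[\varphi[X]=\{\varphi(n)\mid n\in X\}\cup\{\neg\varphi(n)\mid n\notin X\}.\]
For a binary string $\tau$, the finite set $\varphi[\tau]$ is defined in the same way, with $n$ ranging below the length of $\tau$.
\end{definition}

\begin{fact}\label{fact:represent}
Suppose that $U$ proves \textup{(S1)} and represents $X_1,\dots,X_k$. Then $U$ represents every relation that is recursive in $X_1,\dots,X_k$.
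\end{fact}

This is the usual representability theorem, with an oracle. The theory $U$ decides bounded sentences in the predicates $X_1,\dots,X_k$ correctly. If a relation and its complement are defined by $\exists z\,\delta_1$ and $\exists z\,\delta_0$, with $\delta_0,\delta_1$ bounded, then it is represented by $\exists z\in N\,(\delta_1(z,\bar x)\wedge\forall z'\leqslant z\,\neg\delta_0(z',\bar x))$.

Let $\Scal$ be the collection of all sets and relations on $\omega$ that are arithmetical in $\Th(M,\bar a)$, where $M,\bar a$ are as in Definition~\ref{def:seq}. It is countable, and closed under joins, Turing reducibility and the Turing jump.

\begin{fact}\label{fact:ideal}\leavevmode
\begin{enumerate}
\item Every infinite subtree of $2^{<\omega}$ in $\Scal$ has an infinite branch in $\Scal$.
\item \textup{(Jockusch \cite{Joc})} Let $X\subseteq\omega$ be infinite and let $Y\subseteq\omega^r$, with $X,Y\in\Scal$. There is an infinite $X'\subseteq X$ in $\Scal$ whose increasing $r$-tuples all lie in $Y$ or all lie outside $Y$.
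\end{enumerate}
\end{fact}

Our first aim is to make $\Scal$ the exact collection of traces.

\begin{lemma}[See \cite{Mos,Kri}]\label{lem:flexible}
Let $U$ be a consistent theory that proves \textup{(S1)} and represents its own set of axioms. There is a formula $\rho(x)$ such that $U\cup\rho[X]$ is consistent for every $X\subseteq\omega$.
\end{lemma}

\begin{proof}
We consider programs that have the axioms of $U$ as an oracle, take no input, and output a binary string. By Fact~\ref{fact:represent}, there is a formula $P(z,e)$ representing ``$z$ codes a halting computation of program $e$''. There is also a formula $B(z,x)$ representing ``the output of the computation $z$ has digit $1$ in place $x$''. Put
\[\rho_e(x):\quad\exists z\in N\,\big(P(z,e)\wedge\forall z'<z\,\neg P(z',e)\wedge B(z,x)\big).\]
Suppose that $e$ halts with output $\tau$, and let $z_0$ be the least code of this computation. In any model of $U$, the only $z$ satisfying the first two conjuncts is $z_0$. Hence $U\vdash\rho_e[\tau]$.

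By the recursion theorem, there is a program $e$ that searches for a string $\tau$ together with a proof of a contradiction from $U\cup\rho_e[\tau]$, and outputs the first $\tau$ it finds. If it halted, $U$ would be inconsistent. So $U\cup\rho_e[\tau]$ is consistent for every $\tau$, and we conclude by compactness.
\end{proof}

Let $\Lcal'$ be $\Lcal$ with constants for $\bar a$ and one further constant $c$. We write $\bar c=(\bar a,c)$.

\begin{proposition}[See \cite{Sco}]\label{prop:scott}
There is a complete $\Lcal'$-theory $T'\supseteq\Th(M,\bar a)$ such that the traces of $\Lcal'$-formulas in the models of $T'$ are exactly the members of $\Scal$.
\end{proposition}

\begin{proof}
Let $Z=\Th(M,\bar a)$. Let $\pi(x)$ say that the $x$-th prime divides $c$ in $N$, where the $x$-th prime is the least solution of a formula representing the enumeration of the primes. Put
\[U_0=Z\cup\{c\in N\}\cup\pi[Z].\]
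Every finite part of $U_0$ holds in $(M,\bar a)$ for a suitable standard value of $c$, so $U_0$ is consistent.

Call a theory $U\supseteq U_0$ \emph{admissible} if it is consistent and its set of axioms lies in $\Scal$ and is represented in $U$. The axioms of $U_0$ are recursive in $Z$, which is represented by $\pi$. So $U_0$ is admissible by Fact~\ref{fact:represent}.

Let $U$ be admissible, let $X\in\Scal$, and let $\varphi(x)$ be a formula in which $x$ occurs freely. If $U\cup\varphi[X]$ is consistent, then it is admissible. Indeed, its axioms are recursive in those of $U$ together with $X$, and it represents both sets. Such an extension can be found in two situations.
\begin{itemize}
\item Given $\varphi$, the strings $\tau$ for which $U\cup\varphi[\tau]$ is consistent form an infinite tree in $\Scal$. Any branch $X\in\Scal$ will do.
\item Given $X\in\Scal$, the formula provided by Lemma~\ref{lem:flexible} will do.
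\end{itemize}
Alternating these two steps, build a chain of admissible theories that treats every $\varphi(x)$ and every $X\subseteq\omega$ in $\Scal$. Its union $T'$ is consistent. It is complete, because $\sigma\wedge x=x$ has been treated for every sentence $\sigma$. The traces of formulas in one variable are exactly the subsets of $\omega$ in $\Scal$.

For several variables, use the pairing function $\langle x,y\rangle=(x+y)^2+x$. It is injective on $\omega$, and in a model of $\PA^-$ it takes standard values only at standard arguments. Thus every trace is recursive in a trace in one variable. Conversely, every relation in $\Scal$ is represented in $T'$, by Fact~\ref{fact:represent}.
\end{proof}

We now add Skolem functions. For every $\Lcal'$-formula $\varphi(y,\bar z)$, take a function symbol $f_\varphi$ with the axiom
\[\forall\bar z\,\big(\exists y\,\varphi(y,\bar z)\rightarrow\varphi(f_\varphi(\bar z),\bar z)\big).\]
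Let $\Tsk$ be $T'$ together with these axioms. In what follows, a \emph{term} is built from variables and the symbols $f_\varphi$. A \emph{term formula} is obtained by substituting terms for the free variables of an $\Lcal'$-formula. Term formulas are closed under Boolean combinations.

The next statement is the heart of the proof: the Skolem functions can be chosen so that they create no new traces.

\begin{proposition}\label{prop:skolem}
There is a model $M^*$ of $\Tsk$ in which the trace of every term formula belongs to $\Scal$.
\end{proposition}

\begin{proof}
On standard pairs, the two inverses of the pairing function are computed by Skolem functions. So it is enough to treat term formulas in one variable. Enumerate them as $\psi_1(x),\psi_2(x),\dots$. Let $C_k$ be the set of tuples $(\tau_1,\dots,\tau_k)$ of strings of a common length such that
\[\Tsk\cup\psi_1[\tau_1]\cup\dots\cup\psi_k[\tau_k]\]
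is consistent.

\begin{claim}
$C_k\in\Scal$ for every $k\geqslant 1$.
\end{claim}

\begin{proof}[Proof of Claim]
Write $\psi_l=\varphi_l(\bar t_l(x))$, with $\varphi_l$ an $\Lcal'$-formula. Let $\Theta$ be the finite set consisting of $x$ and all subterms of the terms in $\bar t_1,\dots,\bar t_k$. Fix a model $M'$ of $T'$, and strings $\tau_1,\dots,\tau_k$ of length $n$.

We check that $(\tau_1,\dots,\tau_k)\in C_k$ if and only if there are elements $b_{t,m}\in M'$, for $t\in\Theta$ and $m<n$, such that the following hold for all $m,m'<n$. Here $b_{\bar t,m}$ denotes the tuple of the $b_{t,m}$ with $t$ in $\bar t$.
\begin{enumerate}
\item[(i)] $b_{x,m}=m$.
\item[(ii)] If $t=f_\varphi(\bar t)$ is in $\Theta$, then $\exists y\,\varphi(y,b_{\bar t,m})\rightarrow\varphi(b_{t,m},b_{\bar t,m})$.
\item[(iii)] If $t=f_\varphi(\bar t)$ and $t'=f_\varphi(\bar t')$ are in $\Theta$, then $b_{\bar t,m}=b_{\bar t',m'}\rightarrow b_{t,m}=b_{t',m'}$.
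\item[(iv)] For $l\leqslant k$, the formula $\varphi_l(b_{\bar t_l,m})$ holds if and only if $\tau_l(m)=1$.
\end{enumerate}
In a model witnessing consistency, the values $t(m)$ satisfy (i)--(iv). The existence of such elements is expressed by an $\Lcal'$-sentence, and $T'$ is complete, so they also exist in $M'$. Conversely, by (ii) and (iii), the assignments $f_\varphi(b_{\bar t,m})=b_{t,m}$ define partial Skolem functions on $M'$. Extend them to total ones. By (i) and induction on terms, $t(m)=b_{t,m}$ for all $t\in\Theta$. So (iv) gives the required model.

It remains to express this condition by one formula, independent of $n$. For each $t\in\Theta$, quantify existentially over a tuple $\bar s_t$. Require that $\beta(\bar s_t,m,\cdot)$ has a unique solution for every $m<n$, and use this solution as $b_{t,m}$. Conditions (i)--(iv) then become a fixed finite list of formulas under bounded quantifiers $\forall m,m'<n$, where the digits $\tau_l(m)$ are read by a representing formula. For standard $n$ and standard codes of the $\tau_l$, the resulting $\Lcal'$-formula has the intended meaning, by (S2). Thus $C_k$ is recursive in a trace of an $\Lcal'$-formula, and Proposition~\ref{prop:scott} proves the claim.
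\end{proof}

We choose $Y_1,Y_2,\ldots\in\Scal$ inductively so that $\Tsk\cup\psi_1[Y_1]\cup\dots\cup\psi_k[Y_k]$ is consistent for each $k$. Given $Y_1,\dots,Y_{k-1}$, consider the strings $\tau$, of any length $n$, such that
\[(Y_1{\restriction}n,\dots,Y_{k-1}{\restriction}n,\tau)\in C_k.\]
They form an infinite tree, which lies in $\Scal$ by the claim. Let $Y_k\in\Scal$ be a branch. By compactness, $\Tsk\cup\bigcup_k\psi_k[Y_k]$ has a model $M^*$.
\end{proof}

\section{Growing spines at infinity}\label{sec:growing}

Fix $M^*$ as in Proposition~\ref{prop:skolem}. Using Fact~\ref{fact:ideal}(2), and deleting every other element at each step, choose infinite sets $X_0\supseteq X_1\supseteq\cdots$ in $\Scal$ with two properties.
\begin{enumerate}
\item[(H)] Every term formula has constant truth value in $M^*$ on the increasing tuples from some $X_s$.
\item[(G)] $X_{s+1}$ contains neither $\min X_s$ nor two consecutive members of $X_s$.
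\end{enumerate}
In particular, $\min X_s$ tends to infinity. A term formula \emph{holds eventually} if it holds on all increasing tuples from some $X_s$.

Let $I$ be a linear order, and take new constants $(e_i)_{i\in I}$. Consider all sentences $\psi(e_{i_1},\dots,e_{i_r})$ such that $i_1<\dots<i_r$ and $\psi$ holds eventually. Any finitely many of them are satisfied in $M^*$ by elements of a suitable $X_s$. So they hold in some model of $\Tsk$.

\begin{definition}
We let $M_I$ be the set of values of terms at the $e_i$ in such a model, viewed as an $\Lcal'$-structure.
\end{definition}

By the Tarski--Vaught test, $M_I$ is an $\Lcal'$-elementary substructure of that model, so $M_I\models T'$. By (H), for every term formula $\psi$ and all $i_1<\dots<i_r$,
\begin{equation}\label{eq:transfer}
M_I\models\psi(e_{i_1},\dots,e_{i_r})\iff\psi\text{ holds eventually.}\tag{$\ast$}
\end{equation}
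Hence the isomorphism type of $M_I$ depends only on that of $I$. Moreover, an inclusion $I\subseteq I'$ induces an elementary embedding $M_I\substruct M_{I'}$. We will use this to pass to a dense order without endpoints $I'\supseteq I$ when convenient.

We first locate the numbers of $M_I$. For $a\in X_{s+1}$, let $a^{-,s}$ and $a^{+,s}$ denote the predecessor and the successor of $a$ in $X_s$.

\begin{lemma}\label{lem:position}
Let $y=t(e_{i_1},\dots,e_{i_r})\in N(M_I)$, with $i_1<\dots<i_r$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $y$ is standard.
\item[(b)] $y>e_k$ for every $k$ in every linear order extending $I$.
\item[(c)] There is $j\in\{1,\dots,r\}$ such that, for all large $s$ and all increasing $\bar n$ from $X_{s+1}$,
\[n_j^{-,s}\leqslant t(\bar n)<n_j^{+,s}\quad\text{in }M^*.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leqslant j\leqslant r$, let $\psi_j(x_1,\dots,x_j,v,x_{j+1},\dots,x_r)$ be the term formula $t(\bar x)<v$. Take any $s$ so large that $t$ has values in $N$ on increasing tuples from $X_s$, and that every $\psi_j$ is constant on increasing tuples from $X_s$. These constant truth values do not depend on $s$.

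If all $\psi_j$ are false, then the failure of $\psi_r$ shows that $t(\bar n)$ is non-standard for all increasing $\bar n$ from $X_s$. Thus it exceeds every element of $X_s$, and (b) follows from \eqref{eq:transfer}.

If $\psi_0$ is true, then $t(\bar n)<\min X_s$ for all increasing $\bar n$ from $X_{s+1}$. So (a) follows from \eqref{eq:transfer}.

Otherwise, there is $j\geqslant1$ such that $\psi_{j-1}$ is false and $\psi_j$ is true. Let $\bar n$ be increasing from $X_{s+1}$. By (G), we can insert $n_j^{-,s}$ just before $n_j$, or $n_j^{+,s}$ just after $n_j$, and obtain an increasing tuple from $X_s$. This gives (c).
\end{proof}

In case (c), the element $y$ is non-standard. By (G) and \eqref{eq:transfer}, for every $k$ in any linear order extending $I$,
\begin{equation}\label{eq:position}
k<i_j\implies e_k<y,\qquad k>i_j\implies y<e_k.\tag{$\ast\ast$}
\end{equation}
Applying this in a dense order without endpoints, we see that the three cases are mutually exclusive, and that $i_j$ depends only on $y$.

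\begin{definition}
In case (c), we call $i_j$ the \emph{position} of $y$ and denote it by $\pos(y)$. We call $I$, viewed as the chain of positions, the \emph{spine} of $M_I$.
\end{definition}

We have $\pos(e_i)=i$. By \eqref{eq:position}, $\pos(y)<\pos(z)$ implies $y<z$. Thus $N(M_I)$ consists of the standard numbers, followed by one non-empty convex class for each $i\in I$, followed by the elements of type (b). We have no control over the last part, and we will not need any.

To recognize the spine, we use definable relations.

\begin{definition}
A relation $R\subseteq N(M_I)^2$ is \emph{tame} if, for every standard $z$, the set $\{y\mid R(y,z)\}$ is a finite set of standard numbers.

Given a finite tuple $\bar d$ in $M_I$, we say that $i\in I$ lies \emph{below} $\bar d$ if $\bar d=\bar t(e_{l_1},\dots,e_{l_r})$ for some terms $\bar t$ and indices with $i<l_1<\dots<l_r$.
\end{definition}

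If $I$ has no least element, then every finite tuple has an index below it.

\begin{lemma}\label{lem:tame-exists}
If $y,z\in N(M_I)$ have positions and $\pos(y)\leqslant\pos(z)$, then $R(y,z)$ holds for some tame relation $R$ that is $\Lcal'$-definable without parameters.
\end{lemma}

\begin{proof}
Write $y=t(e_{i_1},\dots,e_{i_r})$ and $z=u(e_{i_1},\dots,e_{i_r})$, with positions $i_j\leqslant i_{j'}$. Take $s$ for which Lemma~\ref{lem:position}(c) holds for both terms. Let $g(m)$ be the least element of $X_s$ greater than $m$. This function is non-decreasing and belongs to $\Scal$. For increasing $\bar n$ from $X_{s+1}$, the numbers $t(\bar n)$ and $u(\bar n)$ are standard, and
\[t(\bar n)<g(n_j)\leqslant g(n_{j'})\leqslant g(g(u(\bar n))).\]
By Proposition~\ref{prop:scott}, the graph of $g\circ g$ is the trace of an $\Lcal'$-formula $\gamma(z,v)$. Let $R(y,z)$ say that $y,z\in N$ and $\forall v<y\,\neg\gamma(z,v)$. In any model of $T'$ and for standard $z$, this is equivalent to $y\leqslant g(g(z))$. So $R$ is tame, and $R(t,u)$ holds eventually. We conclude by \eqref{eq:transfer}.
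\end{proof}

The next lemma gives a converse, even in the presence of parameters. It is essential that the bound on $i$ depends only on $\bar d$, and not on the formula.

\begin{lemma}\label{lem:below}
Let $i\in I$ lie below $\bar d$.
\begin{enumerate}
\item If an $\Lcal'$-formula $\chi(y,\bar d)$ holds for all standard $y$, then $\chi(e_i,\bar d)$ holds.
\item Let $R$ be tame and $\Lcal'$-definable over $\bar d$. If $R(y,z)$ and $\pos(z)=i$, then either $y$ is standard, or $y$ has a position and $\pos(y)\leqslant i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bar d=\bar t(e_{l_1},\dots,e_{l_r})$ with $i<l_1<\dots<l_r$.

(1) Suppose $\neg\chi(e_i,\bar d)$. Then $\neg\chi(m,\bar t(\bar n))$ holds for all increasing $(m,\bar n)$ from some $X_s$. Fix $m\in X_s$. The term formula $\neg\chi(m,\bar t(\bar x))$ then holds eventually. So $\neg\chi(m,\bar d)$ holds by \eqref{eq:transfer}, a contradiction.

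(2) We may assume that $I$ is dense without endpoints. Let $\xi(v,v',\bar d)$ be the formula
\[\forall z\leqslant v\ \forall y\ \big(R(y,z)\rightarrow y<v'\big).\]
We show that $\xi(e_k,e_{k'},\bar d)$ holds whenever $i<k<k'<l_1$, where the last inequality is omitted if $r=0$.

If not, then $\neg\xi(m,m',\bar t(\bar n))$ holds for all increasing $(m,m',\bar n)$ from some $X_s$. Fix $m\in X_s$. As $R$ is tame, there is $m'>m$ in $X_s$ such that $M_I\models\xi(m,m',\bar d)$. By \eqref{eq:transfer}, the term formula $\xi(m,m',\bar t(\bar x))$ holds eventually. In particular it holds at an increasing tuple $\bar n$ from $X_s$ above $m'$, which is a contradiction.

Now $z<e_k$ by \eqref{eq:position}, so $y<e_{k'}$. Since $k'>i$ can be taken arbitrarily close to $i$, the conclusion follows from Lemma~\ref{lem:position} and \eqref{eq:position}.
\end{proof}

We can now forget the constants $\bar c$.

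\begin{proposition}\label{prop:germ}
Let $I$ and $J$ be non-empty linear orders without least elements. If $M_I$ and $M_J$ are isomorphic as $\Lcal$-structures, then $I$ and $J$ have isomorphic non-empty initial segments.
\end{proposition}

\begin{proof}
Let $\sigma\colon M_I\to M_J$ be an $\Lcal$-isomorphism, and let $\bar d=\sigma(\bar c)$. The set $N'=\sigma(N(M_I))$, with the structure $0',1',+',<'$ transported by $\sigma$, is definable in $M_J$ over $\bar d$. It may differ from $N(M_J)$, so we begin by comparing the two.

For $y\in N(M_J)$ and $y'\in N'$, let $E(y,y')$ say that there is a tuple $\bar s$ with the following properties:
\begin{itemize}
\item for every $m\leqslant y$, the formula $\beta(\bar s,m,\cdot)$ has a unique solution $b_m$, and $b_m\in N'$;
\item $b_0=0'$, $b_y=y'$, and $b_{m+1}=b_m+'1'$ for all $m<y$.
\end{itemize}
This relation is $\Lcal'$-definable over $\bar d$. By (S2), for standard $n$, we have $E(n,y')$ if and only if $y'=\sigma(n)$. Consider the statement ``the restriction of $E$ to $[0,y]$ is the graph of an order isomorphism onto an initial segment of $N'$''. It holds for all standard $y$. By Lemma~\ref{lem:below}(1), it holds for $y=e_j$, where $j\in J$ is any index below $\bar d$.

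Fix such a $j$. Then $\theta=\sigma^{-1}\circ E$ is an order isomorphism from $[0,e_j]\subseteq N(M_J)$ onto an initial segment of $N(M_I)$. It fixes the standard numbers, and it sends non-standard numbers to non-standard ones. It transports tame relations in both directions, as follows.
\begin{itemize}
\item If $R$ is tame and $\Lcal'$-definable without parameters in $M_I$, then its preimage under $\theta$ is tame and $\Lcal'$-definable over $(\bar d,e_j)$ in $M_J$.
\item If $R$ is tame and $\Lcal'$-definable without parameters in $M_J$, then the image of $R\cap[0,e_j]^2$ under $\theta$ is tame and definable over $\sigma^{-1}(\bar c,\bar d,e_j)$ in $M_I$.
\end{itemize}
Choose $j_0<j$ in $J$, so that $j_0$ lies below $(\bar d,e_j)$. Choose $i_0\in I$ below $\sigma^{-1}(\bar c,\bar d,e_j)$. Put
\[A=\{y\in N(M_J)\setminus\omega\mid y\leqslant e_{j_0}\text{ and }\theta(y)\leqslant e_{i_0}\}.\]
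The sets $A$ and $\theta(A)$ are non-empty initial segments of the non-standard parts of $N(M_J)$ and $N(M_I)$. Their elements have positions at most $j_0$ and $i_0$, respectively. By \eqref{eq:position}, the sets $\pos(A)$ and $\pos(\theta(A))$ are initial segments of $J$ and $I$.

Let $y,z\in A$, and suppose that $\pos(\theta(y))\leqslant\pos(\theta(z))$. Lemma~\ref{lem:tame-exists} gives a tame relation in $M_I$ that holds of $(\theta(y),\theta(z))$. Applying Lemma~\ref{lem:below}(2) to its preimage, we obtain $\pos(y)\leqslant\pos(z)$. The converse implication is proved in the same way, starting from a tame relation in $M_J$ and taking its image. Hence $\pos(y)\mapsto\pos(\theta(y))$ is a well-defined order isomorphism from $\pos(A)$ onto $\pos(\theta(A))$.
\end{proof}

\begin{theorem}\label{thm:main}
Every complete weakly sequential theory is Borel complete.
\end{theorem}

\begin{proof}
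Send a countable linear order $K$ to the $\Lcal$-reduct of $M_{I(K)}$. This is a countably infinite model of $T$. Isomorphic orders give isomorphic models, by \eqref{eq:transfer}. Conversely, if the models attached to $K$ and $K'$ are isomorphic, then $K\cong K'$ by Proposition~\ref{prop:germ} and Lemma~\ref{lem:orders}.

It remains to see that the map is Borel. The order $I(K)$ can be presented on $\omega$ in a Borel way. The elements of $M_{I(K)}$ are named by pairs consisting of a term and a finite tuple of indices. By \eqref{eq:transfer}, equalities and atomic relations between named elements depend only on the terms and on the order of the finitely many indices involved. Fix an enumeration of all names, and keep the first name of each element. This gives a Borel presentation with universe $\omega$. We conclude by Fact~\ref{fact:FS}.
\end{proof}

\section{An application: set theories, arithmetics and rings}\label{sec:application}

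To apply Theorem~\ref{thm:main}, one only has to exhibit numbers and finite sequences.

\begin{corollary}\label{cor:examples}
The following theories are Borel complete:
\begin{enumerate}
\item every completion of $\ZF$,
\item every completion of $\PA^-$, and every complete theory of discretely ordered commutative rings in the language of ordered rings,
\item every completion of $\mathsf{RCA}_0$,
\item the theory of every infinite finitely generated integral domain.
\end{enumerate}
So is every complete expansion of one of these theories in a countable language.
\end{corollary}

\begin{proof}
(1) Let $N$ be the set of finite ordinals of the model. Let $\beta(s,m,x)$ say that the ordered pair $(m,x)$ belongs to $s$.

(2) The theory $\PA^-$ is sequential by a theorem of Je\v r\'abek \cite{Jer}. In a discretely ordered ring, take the non-negative part as $N$, and write each element as a difference of two non-negative ones.

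(3) We view the two sorts as disjoint parts of one universe, and take the number sort as $N$. A finite sequence of sets is coded by the slices of a single set. Numbers are coded by singletons, and one more set records the sort of each entry.

(4) By \cite{AKNS}, such a ring is bi-interpretable with $(\omega,+,\cdot)$, using finitely many parameters. It is therefore in definable bijection with an interpreted copy of arithmetic. This gives (S1) and (S2), in view of Remark~\ref{rem:imaginary}.

Finally, conditions (S1) and (S2) are inherited by expansions.
\end{proof}

Laskowski asked whether Borel completeness can be gained or lost by naming a constant; see \cite[Question 3]{Tan}. For the theories considered here, this cannot happen.

\begin{corollary}
Let $M$ be a structure and $\bar b$ a finite tuple in $M$. If one of $\Th(M)$ and $\Th(M,\bar b)$ is weakly sequential, then both are Borel complete.
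\end{corollary}

\begin{proof}
Definition~\ref{def:seq} allows finitely many parameters. So if one of the two theories is weakly sequential, then so is the other.
\end{proof}

\begin{remark}
Condition (S2) was used twice: to show that the sets $C_k$ lie in $\Scal$, and to compare $N$ with its image under an isomorphism. Our argument says nothing about theories that interpret a discrete order without coding finite sequences, apart from the groups covered by Theorem~\ref{thm:oag}. In particular, we do not settle \cite[Question 1]{Tan} in full generality. Also, the models $M_{I(K)}$ all have non-standard numbers. The classification of well-founded models of set theory, studied in \cite{CCD}, is therefore a separate problem.
\end{remark}

\end{document}
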